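# Circular Kardar-Parisi-Zhang interfaces out of the plane: a line of subclasses beyond Tracy-Widom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a circular KPZ interface with perimeter $L(t)=L_0+\omega t^\gamma$ has the GUE Tracy-Widom height distribution whenever $\gamma>1/z=2/3$, and a spatial covariance that depends on $\omega$. We prove that both statements fail for the KPZ equation and determine what replaces them. For each $\gamma>2/3$ the rescaled height converges, with all moments, to a stationary process $\chi_\gamma(x)$ that is independent of $\omega$ and $L_0$. Its one-point law obeys $\ln\mathbb E\,e^{k\chi_\gamma}=k^3/12-(3\gamma/2)\ln k+O(\ln\ln k)$ as $k\to\infty$. Different values of $\gamma$ therefore give different distributions, even after a shift and a dilation, and GUE occurs only at $\gamma=1$. The covariance decays as $r^{-2/(3\gamma-2)+o(1)}$. At $\gamma=2/3$ the same moment formula excludes the GOE, GUE and GSE laws for every $\omega$.

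---

One-dimensional Kardar-Parisi-Zhang (KPZ) interfaces [1] share the exponents $\beta=1/3$ and $z=3/2$, but their height distribution (HD) depends on the geometry. A flat substrate of fixed size leads to the GOE Tracy-Widom (TW) law. Circular growth in the plane leads to the GUE law [2–4] and to the Airy$_2$ process, whose covariance decays as $r^{-2}$ [5]. GUE statistics is also found on linearly enlarging substrates and on cones [6].

On other surfaces of revolution the perimeter grows nonlinearly in time. Carrasco and Oliveira [7] simulated lattice models with $L(t)=L_0+\omega t^\gamma$. They concluded that the HD is GUE for all $\gamma>1/z$, while the covariance varies with both $\gamma$ and $\omega$. For $\gamma=1/z$ they reported a family of HDs that appears to pass through the GSE law. They later found a similar scenario in two dimensions [8].

The closest analytical work is by Barraquand, Le Doussal and Rosso [9]. They mapped KPZ equations with time-dependent coefficients onto the standard equation in a potential proportional to $y^2/t^2$, and solved the cases in which this potential cancels. They expected it to modify the HD otherwise, but did not determine its effect. On static substrates the full scaling limit is known to be the directed landscape [10,11], and a version for a ring of fixed size was recently constructed [12]. We know of no limit theorem for nonlinear expansion. Here we prove one, and show that each $\gamma>1/z$ defines its own subclass. The proofs are in the Supplemental Material.

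We study the KPZ equation on an expanding ring (see Ref. [13] for equations on growing domains),

$$
\partial_t h=\frac{\partial_\theta^2h+(\partial_\theta h)^2}{L(t)^2}+\sqrt{\frac{2}{L(t)}}\;\eta(t,\theta),\qquad h(0,\theta)=0. \tag{1}
$$

Here $\theta\in\mathbb R/\mathbb Z$, $\eta$ is space-time white noise, and $L_0,\omega>0$. As usual $h=\ln Z$, where $Z$ solves the corresponding Itô stochastic heat equation. Locally, in the arc length $y=L\theta$, this is the standard KPZ equation on a substrate that stretches without changing the heights. It is the continuum counterpart of the column duplications of Ref. [7]. Other coefficients reduce to these by a change of units and, if necessary, of the sign of $h$. We rescale the height exactly as on a static substrate:

$$
h_T(x)=T^{-1/3}\left[h\!\left(T,\frac{2T^{2/3}x}{L(T)}\right)+\frac{T}{12}\right]. \tag{2}
$$

*Results for $\gamma>1/z$ –* The height is the free energy of a directed polymer. In the variables $s=t/T$ and $\pi=y/(2T^{2/3})$, its elastic energy on $[\varepsilon,1]$ becomes, at large $T$,

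$$
\int_\varepsilon^1\Big(\pi'-\frac{\gamma\pi}{s}\Big)^2ds=\int_\varepsilon^1\pi'^2\,ds+F_\varepsilon(\pi),
$$

$$
F_\varepsilon(\pi)=\gamma(\gamma-1)\int_\varepsilon^1\frac{\pi(s)^2}{s^2}\,ds+\gamma\frac{\pi(\varepsilon)^2}{\varepsilon}-\gamma\,\pi(1)^2. \tag{3}
$$

This is the mapping of Ref. [9] in the present geometry. The potential survives the KPZ scaling, does not contain $\omega$, and vanishes only for $\gamma=0$ and $\gamma=1$, the two classical geometries.

Let $\mathcal L(x,s;y,t)$ be the directed landscape, normalized so that $\mathcal L(0,0;x,1)+x^2$ is the Airy$_2$ process. Divide $[\varepsilon,1]$ into $n$ equal steps with endpoints $s_j$. Let $\pi^{(n)}$ be the right-continuous step function with value $\pi_j$ at $s_j$, and define

$$
\chi^\varepsilon_\gamma(x)=\lim_{n\to\infty}\ \max_{\pi_0,\dots,\pi_{n-1};\ \pi_n=x}\Big\{\sum_{j<n}\mathcal L(\pi_j,s_j;\pi_{j+1},s_{j+1})-F_\varepsilon(\pi^{(n)})\Big\}. \tag{4}
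$$

**Theorem 1.** *Let $\gamma>2/3$. The limit (4) exists in $L^1$, and so does $\chi_\gamma(x)=\lim\chi^\varepsilon_\gamma(x)$ along $\varepsilon=2^{-j}\to0$. For all $L_0,\omega>0$, the finite-dimensional distributions and all joint moments of $h_T$ converge to those of the stationary process $\chi_\gamma$. For $\gamma=1$ this is the Airy$_2$ process.*

A variational formula alone does not decide whether the HD changes shape. The width amplitude was already seen to vary with $\gamma$ in Ref. [7], where this was interpreted as a change of the scale multiplying a GUE variable. The next result rules out that interpretation for Eq. (1).

**Theorem 2.** *Let $\gamma\ge2/3$. The variables $h_T(0)$ are tight as $T\to\infty$, and every limit in distribution $\chi$ satisfies*

$$
\ln\mathbb E\,e^{k\chi}=\frac{k^3}{12}-\frac{3\gamma}{2}\ln k+O(\ln\ln k),\qquad k\to\infty. \tag{5}
$$

For comparison, take the TW variable with Dyson index $\beta_D\in\{1,2,4\}$. With a suitable scale its upper tail is of order $x^{-3\beta_D/4}e^{-4x^{3/2}/3}$ [14], and Laplace's method gives

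$$
\ln\mathbb E\,e^{k\,\mathrm{TW}}=\frac{k^3}{12}-\frac32(\beta_D-1)\ln k+O(1). \tag{6}
$$

A dilation changes the coefficient of $k^3$, and a shift adds a term linear in $k$. Neither changes the coefficient of $\ln k$. Hence *no two of the laws $\chi_\gamma(0)$ are related by a shift and a dilation*, and such a relation with a TW law requires $\beta_D=1+\gamma$. In particular, the HD is GUE if and only if $\gamma=1$.

The logarithm has a simple origin. Without a potential, the optimal path conditioned on a large height is known to become rigid and Gaussian [15]. We show that its variance takes the Gaussian value in the potential (3) as well, down to times of order $k^{-3}$ up to logarithms. Each time scale then contributes equally to (5).

The subclasses can also be distinguished by the covariance $C_\gamma(r)=\lim_T\mathrm{Cov}[h_T(0),h_T(r)]$.

**Theorem 3.** *Let $\gamma>2/3$ and $\delta>0$. There are $c,C>0$ such that, for all large $r$,*

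$$
c\,r^{-2/(3\gamma-2)}\le C_\gamma(r)\le C\,r^{-2/(3\gamma-2)+\delta}. \tag{7}
$$

As in the plane [16], distant heights are correlated through their common past. Two points at rescaled distance $r$ were within one correlation length when $rs^\gamma\sim s^{2/3}$. The variance $s^{2/3}$ accumulated until then gives the power in (7). The exponent equals the Airy$_2$ value 2 only at $\gamma=1$, and it diverges as $\gamma\downarrow1/z$.

*Results for $\gamma=1/z$ –* The polymer can now wind around the ring at all times, so a dependence on $\omega$ is expected. Theorem 2 still applies, with logarithmic term $-\ln k$ for every $\omega$. The GOE, GUE and GSE laws would require the coefficients $0$, $-3/2$ and $-9/2$. Thus no choice of $\omega$ produces any of them. This statement concerns the height at a point, and not the height measured from the spatial mean of each sample.

In conclusion, the planar circular subclass is one point on a line of KPZ subclasses labeled by $\gamma$:

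| Regime | Numerical picture [7] | Proved for Eq. (1) |
|---|---|---|
| HD, $\gamma>2/3$ | GUE | a different law for each $\gamma$, GUE only at $\gamma=1$ |
| Covariance, $\gamma>2/3$ | depends on $\gamma$ and $\omega$ | independent of $\omega$, decay exponent $2/(3\gamma-2)$ |
| HD, $\gamma=2/3$ | apparently GSE at one $\omega$ | never GOE, GUE or GSE |

The extension to lattice models rests on universality and is not proved here. If it holds, the $\omega$ dependence seen in Ref. [7] for $\gamma>1/z$ is transient, and Eq. (7) offers a direct test. We have not treated $\gamma<1/z$ or the uniqueness of the limit at $\gamma=1/z$. A closed form for the new HDs also remains open, and Eq. (5) does not exclude GSE at the single value $\gamma=3$.

---

# Supplemental Material

Throughout, $\gamma\ge2/3$. The positive constants $c,C$ may depend on $\gamma,\omega,L_0$ and may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm over the noise, and $a\asymp b$ for $cb\le a\le Cb$.

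## I. Polymer representation and shear estimates

By the Feynman-Kac formula, $Z(T,\theta)$ is the partition function of a path $\theta(t)$ run backward from $(T,\theta)$ with variance $2\,dt/L^2$. It is the total mass of a random measure on paths whose mean is the Gaussian path law [17], so weights and constraints can be inserted.

Paths are always lifted to $\mathbb R$. We speak of the *ring* when the noise is 1-periodic in $\theta$, and of the *line* when it is white on $\mathbb R$. Gaussian inequalities are applied to noise mollified by a nonnegative kernel and then passed to the limit.

In the variable $y=L\theta$, Girsanov's formula gives the density of the path law on $[t_0,t_1]$, $t_0>0$, relative to Brownian motion of variance $2\,dt$:

$$
\sqrt{\frac{L(t_1)}{L(t_0)}}\;\exp\Big\{-\frac14\int_{t_0}^{t_1}\frac{\ddot L}{L}\,y^2dt+\frac14\Big[\frac{\dot L}{L}\,y^2\Big]_{t_0}^{t_1}\Big\}. \tag{S1}
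$$

On the line we therefore have the ordinary continuum polymer with a quadratic weight. We use four known results.

**(A)** For the ordinary point-to-point partition function $\mathcal Z$, the process $\mathcal Z(0,0;t,y)e^{y^2/4t}$ is stationary in $y$. Both tails of $t^{-1/3}[\ln\mathcal Z(0,0;t,0)+t/12]$ are bounded by $Ce^{-cx^{3/2}}$, uniformly for $t$ bounded away from zero [18].

**(B)** The field $T^{-1/3}[\ln\mathcal Z(sT,2T^{2/3}x;tT,2T^{2/3}y)+(t-s)T/12]$ converges in law, locally uniformly, to $\mathcal L(x,s;y,t)$ [11].

**(C)** For $0<p\le1$ and any nonnegative path weight, the $p$th moment of the partition function on the ring is at most that on the line. This is Kahane's convexity inequality [19], since periodization increases the noise covariance pointwise.

**(D)** The landscape is continuous, has independent increments, obeys metric composition, and has the scaling, reflection and shear symmetries. Its deviation from $-(x-y)^2/(t-s)$ grows at most polylogarithmically in space [10]. The variable $\max_y\mathcal L(0,0;y,1)$ is GOE, with the scale used in (6) [20]. The Airy$_2$ process $\mathcal A$ is the top curve of the determinantal process with the extended Airy kernel [2]. On a unit interval, $|\mathcal A(y+r)-\mathcal A(y)|\le\mathcal C\sqrt{r\ln(2/r)}$, where $\mathcal C$ has Gaussian tails [21].

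Fix a time scale $T\ge1$, and put $N=T^{1/3}$ and $\pi(s)=y(sT)/(2T^{2/3})$. Consider the ordinary polymer on an interval $I=[s_0,s_1]$, with each end either pinned at 0 or integrated over $dy$. For a functional $F$, let

$$
\mathcal F[F]=\frac1N\Big(\ln\mathcal Z\big[e^{-NF}\big]+\frac{|I|T}{12}\Big),\qquad M_k[F]=\mathbb E\,e^{k\mathcal F[F]}.
$$

We write $M_k[F;B]$ when paths are restricted to a set $B$. For quadratic $F$, let $Q=\int\pi'^2+F$. For a linear functional $\ell$, let $G(\ell)=\langle\ell,Q^{-1}\ell\rangle$.

**Lemma 1.** *Let $Q$ be positive definite and $0<k\le N$.*

*(a) $\mathcal F[F-\ell]$ has the law of $\mathcal F[F]+G(\ell)/4$.*

*(b) If $R$ is a countable sum of squares of linear functionals and $Q-R$ is positive definite, then*

$$
M_k[F-R]\le\det(1-Q^{-1}R)^{-1/2}\,M_k[F].
$$

*The factor is at most $\sqrt2$ when $\operatorname{tr}Q^{-1}R\le1/2$.*

*(c) Suppose that $G(\pi(s))\le C|J|$ and $G(\pi(s)-\pi(s'))\le C|s-s'|$ on an interval $J$. Then*

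$$
M_k\big[F;\ \sup\nolimits_J|\pi|\ge\rho\big]\le Ce^{-ck\rho^2/|J|}M_k[F].
$$

*Proof.* Part (a) is the statistical tilt symmetry [22]. Translate the paths and the noise by $Q^{-1}\ell/2$, which preserves the law of the noise, and complete the square.

For (b), let $R=\sum\ell_i^2$ be a finite sum and set $\ell=\sqrt{2/k}\sum g_i\ell_i$, with independent standard Gaussians $g_i$. Then $e^{kR}=\mathbb E_g e^{k\ell}$. Minkowski's inequality in $L^{N/k}$ of the weighted polymer measure gives

$$
e^{k\mathcal F[F-R]}\le\mathbb E_g\,e^{k\mathcal F[F-\ell]}.
$$

Average over the noise, apply (a), and use $\mathbb E_ge^{kG(\ell)/4}=\det(1-Q^{-1}R)^{-1/2}$. Infinite sums follow by monotone convergence. The last claim follows from $\det(1-A)\ge1-\operatorname{tr}A$.

For (c), the set function $\nu(B)=M_k[F;B]/M_k[F]$ is countably subadditive because $k/N\le1$. The bound $1_{\ell\ge\rho}\le e^{Nj(\ell-\rho)}$ and part (a), with $j=2\rho/G(\ell)$, give $\nu(|\ell|\ge\rho)\le2e^{-k\rho^2/G(\ell)}$. Apply this to the endpoints of $J$ and to the $2^i$ dyadic increments of level $i$, with thresholds $c\rho2^{-i/4}$, and sum over $i$. ∎

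Call $F=\int w\pi^2+c_0\pi(s_0)^2+c_1\pi(s_1)^2$ *admissible* if its coefficients are bounded, $|I|\asymp1$, and $Q\ge c\|\pi\|_{H^1}^2$. Lemma 1(c) then applies with $J=I$.

**Lemma 2.** *For admissible $F$, $M_k[F]\le C_k$ uniformly in $T\ge\max(1,k^3)$. If an end is pinned, then also $\mathbb E\,e^{-c\mathcal F[F]}\le C$.*

*Proof.* Choose $R=C[\int\pi^2+\pi(s_0)^2+\pi(s_1)^2]$ so that $F+R\ge F_*:=\pi(s_0)^2+\pi(s_1)^2$. Lemma 1(b), applied to $F+R$, gives

$$
M_k[F]\le e^{\frac12\operatorname{tr}Q^{-1}R}M_k[F+R]\le CM_k[F_*].
$$

Now prolong each free end by one unit of rescaled time and pin it at 0. By (A), each added piece contributes $e^{-N\pi^2}$ times an independent stationary factor, whose mean logarithm is at least $-T/12-CN$. By Jensen's inequality, $M_k[F_*]$ is at most $e^{Ck}$ times the corresponding moment of the prolonged point-to-point polymer. That moment is bounded by (A).

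Suppose an end is pinned. Then $\mathbb E\,e^{-\mathcal F[0]}\le C$, by (A) and Jensen's inequality over the free endpoint if there is one. Convexity of $\mathcal F$ gives

$$
\mathcal F[0]\le\lambda\mathcal F[F]+(1-\lambda)\mathcal F\big[-\lambda F/(1-\lambda)\big].
$$

For small $\lambda$ the last functional is admissible. The Cauchy-Schwarz inequality then bounds $\mathbb E\,e^{-\lambda\mathcal F[F]/2}$. ∎

## II. Contribution of the early times

All statements in this section hold on both the ring and the line. Let $Z^{t\to t'}$ be the solution at time $t'$ and angle 0, started flat at time $t$.

**Lemma 3.** *For $u\ge1$, $\|(\ln Z^{u\to2u}+u/12)_-\|_q\le C_qu^{1/3}$. All moments of $h(t,0)$ are bounded on bounded time intervals.*

*Proof.* Let $a_q(\tau)$ be the supremum of $\|(\ln Z^{t\to t+\tau}+\tau/12)_-\|_q$ over $[t,t+\tau]\subset[u,2u]$. Jensen's inequality at the midpoint, together with independence and stationarity in $\theta$, gives $a_q(\tau)\le2a_q(\tau/2)$.

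For bounded durations we use the argument of Ref. [23]. The function $\ln Z$ is convex in the noise. Its squared gradient is the polymer average of the overlap $O$ of two paths. Under the free path law $E$, the overlap is a local time with uniformly bounded exponential moments. We have

$$
\mathbb EZ=1,\qquad \mathbb EZ^2=Ee^{O},\qquad \mathbb E\,Z^2|\nabla\ln Z|^2=E\,Oe^{O}.
$$

The Paley-Zygmund and Markov inequalities give $\mathbb P(Z\ge1/2,\ |\nabla\ln Z|\le C)\ge c$. Convexity and Gaussian concentration then yield $\mathbb P(\ln Z<-x)\le Ce^{-cx^2}$. This proves the second claim, and also $a_q(\tau)\le Cq$ for $\tau\le2$.

For larger $\tau$, couple the ring and line noises on $|\theta|<1/2$ and put $\rho=L(u)/\tau^{2/3}$. On the time scale $\tau$, the weight (S1) is admissible. By Lemmas 1(c) and 2, paths staying in the strip carry at least half of the line partition function, except with probability $Ce^{-c\rho^2}$. Using Hölder's inequality on the exceptional event, we obtain

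$$
a_q(\tau)\le Cq\,\tau^{1/3}+Ce^{-c\rho^2/q}\,a_{2q}(\tau/2).
$$

Iterate from $\tau=u$ down to $\tau\le2$. At step $i$ the moment order is $2^iq$ and $\rho^2\ge\omega^22^{4i/3}$. The multiplier is thus at most $C\exp(-c2^{i/3}/q)$, and the resulting series is bounded by $C_qu^{1/3}$. ∎

From now on $u=2^{-j}T$. Let $K_u(\theta)$ be the partition function from $(u,\theta)$ to $(T,0)$, multiplied by $e^{(T-u)/12}$, and let $\hat K_u=K_u/\int K_u$. Set

$$
w_u=\frac{L(u)^2}{u},\qquad f_u(b)=\ln\int K_u(\theta)\,e^{bw_u\theta^2}d\theta,\qquad H=h(T,0)+\frac T{12},
$$

with $f_T=0$. Thus $f_u(0)$ is the centered height obtained by restarting flat at time $u$. Fix $\kappa\in(2^{1-2\gamma},1)$. When $\gamma>2/3$ we can and do choose $\kappa<2^{-1/3}$.

**Lemma 4.** *Fix a sufficiently small $b>0$ and any $k_0\ge1$. Let*

$$
U_u=f_u(b)-f_{2u}(\kappa b),\qquad V_u=f_{2u}(0)-f_u(0).
$$

*There is $u_0$ such that, for $u_0\le u\le T/2$ and conditionally on the noise after time $2u$,*

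$$
\mathbb E\,e^{k_0U_u/u^{1/3}}\le C,\qquad \|(V_u)_+\|_q\le C_qu^{1/3}.
$$

*These bounds hold for any nonnegative kernel $K_{2u}$ determined by that noise.*

*Proof.* The second bound follows from Jensen's inequality with respect to $\hat K_{2u}$ and Lemma 3.

For the first, average $e^{f_u(b)}$ over the noise in the slice $[2u-1,2u]$. This replaces the propagator of the slice by a Gaussian kernel $g$. Fix $\kappa'\in(2^{1-2\gamma},\kappa)$ and write $L=L(u)$. Since $w_{2u}\ll L^2$, for large $u$ we have

$$
g(\theta-\theta')\le CLe^{-cL^2(\theta-\theta')^2}\le CL\,e^{bw_{2u}(\kappa\theta^2-\kappa'\theta'^2)}. \tag{S2}
$$

The average is therefore at most $Ce^{f_{2u}(\kappa b)}B_u$. Here $B_u$ is the centered partition function on $[u,2u-1]$ with two free ends and action

$$
\frac14\int L(t)^2\dot\theta^2dt-bw_u\,\theta(u)^2+\kappa'bw_{2u}\,\theta(2u-1)^2 .
$$

Now $\kappa'w_{2u}/w_u\to\kappa'2^{2\gamma-1}>1$, and $w_u[\theta(u)-\theta(2u-1)]^2\le\int L(t)^2\dot\theta^2dt$. For small $b$ this action is thus admissible on the time scale $u$. With $p=k_0u^{-1/3}\le1$, Jensen's inequality, (C) and Lemma 2 give $\mathbb E\,e^{pU_u}\le\mathbb E(CB_u)^p\le C$. ∎

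For $u\in[u_0,2u_0)$, the difference $H-f_u(0)=\ln\int\hat K_u(\theta)Z(u,\theta)d\theta+u/12$ has bounded conditional moments, and its exponential has bounded conditional mean. This follows from Lemma 3 and $\mathbb EZ=1$.

Iterating Lemma 4 from this scale up to $T$ shows that $\|H\|_q\le C_qT^{1/3}$, which proves tightness. Stopping the iteration at $u$ gives

$$
c\,\mathbb E\,e^{pf_u(0)}\le\mathbb E\,e^{pH}\le C\,\mathbb E\,e^{pf_u(b)},\qquad 0<p\le k_0u^{-1/3}. \tag{S3}
$$

Indeed, by conditional Jensen inequalities, each step $u'<u$ costs at most a factor $e^{Cpu'^{1/3}}$ in either bound.

Now let $\gamma>2/3$ and $D_u=f_u(b)-f_u(0)\ge0$. Convexity in $b$ gives

$$
D_u\le\kappa D_{2u}+U_u+V_u .
$$

Since $\kappa2^{1/3}<1$ and $D_T=0$, we obtain $\|D_u\|_q\le C_qu^{1/3}$. Also $-V_u\le U_u+D_{2u}$, so $\|V_u\|_q\le C_qu^{1/3}$. Summing over scales yields

$$
\|H-f_u(0)\|_q+\|D_u\|_q\le C_q\,u^{1/3}. \tag{S4}
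$$

## III. Derivation of the limit process

We prove Theorem 1. Fix $\varepsilon$ and work first on the line. By (S1), the rescaled height restarted at time $\varepsilon T$ equals $\mathcal F[F^T]+O(1/N)$, with $\pi(1)=x$. The coefficients of $F^T$ converge uniformly to those of $F_\varepsilon$. Define

$$
F^{(n)}(\pi)=F_\varepsilon(\pi^{(n)}),\qquad R_n=1+\pi(\varepsilon)^2+\int\pi^2+n\int(\pi-\pi^{(n)})^2,
$$

where $\pi_j=\pi(s_j)$. Then $|F^T-F^{(n)}|\le[Cn^{-1/2}+o(1)]R_n$, with $o(1)\to0$ as $T\to\infty$. The quadratic part of $R_n$ has trace relative to $Q$ bounded uniformly in $n$.

Adding a constant to $\theta$ moves the endpoint to 0 and replaces $R_n$ by at most $2R_n+C$. Lemmas 1(b) and 2 therefore give $\lambda_0>0$ such that $\psi(\lambda)=\mathcal F[F^T-\lambda R_n]$ is bounded in $L^1$ at $\lambda=0$ and $\lambda=\lambda_0$. Its positive exponential moments are bounded there too, uniformly in $n$ and large $T$.

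Since $\psi$ is convex and increasing, $|\psi(\pm\lambda)-\psi(0)|\le(\lambda/\lambda_0)[\psi(\lambda_0)-\psi(0)]$ for $0\le\lambda\le\lambda_0$. Hence

$$
\limsup_{T\to\infty}\ \mathbb E\,\big|\mathcal F[F^T]-\mathcal F[F^{(n)}]\big|\le C_{\varepsilon,x}\,n^{-1/2}. \tag{S5}
$$

For fixed large $n$, $e^{N\mathcal F[F^{(n)}]}$ is an $n$-dimensional integral of a product of point-to-point partition functions. On any box, (B) and Laplace's principle give convergence of the free energy to the maximum in (4) over that box. By Lemma 1(c), the complement of a large box is negligible, uniformly in $T$.

This convergence is joint in finitely many triples $(n,\varepsilon,x)$. Fatou's lemma and (S5) show that the maxima in (4) form a Cauchy sequence in $L^1$. It follows that $\mathcal F[F^T]$ converges in law to $\chi^\varepsilon_\gamma(x)$. Positive exponential moments converge both as $T\to\infty$ and as $n\to\infty$. So far we have only used $\gamma\ge2/3$.

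Now let $\gamma>2/3$, and couple the ring and the line on $|\theta|<1/2$. A path that leaves this strip after time $\varepsilon T$ reaches $|\pi|\ge c_\varepsilon T^{\gamma-2/3}$. By Lemma 1(c) and (C), the rescaled free energy of such paths tends to $-\infty$ in probability in both geometries. The restarted ring therefore has the same limit $\chi^\varepsilon_\gamma$.

By (S4), restarting changes $h_T(x)$ by $O(\varepsilon^{1/3})$ in every $L^q$. Thus $\chi^\varepsilon_\gamma(x)$ is Cauchy in $L^1$, and $h_T$ converges to its limit with all moments, on the ring and on the line. Stationarity follows from rotation invariance.

For $\gamma=1$, Eq. (4) reduces to $\max_y[\mathcal L(y,\varepsilon;x,1)-y^2/\varepsilon]+x^2$. By (D), this tends to $\mathcal L(0,0;x,1)+x^2$. ∎

## IV. Derivation of the exponential moments

We first show that two separated points of the Airy$_2$ process are rarely high together.

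**Lemma 5.** *Let $P(y)=\mathcal A(y)-y^2$. For large $k$ and $k^{-2}\le d\le1$,*

$$
\mathbb E\sup_{|y-y'|>d}e^{k[P(y)+P(y')]/2}\le k^Ce^{k^3/12-ck^2d}.
$$

*Proof.* We use the identity [24]

$$
\int e^{ax}\mathrm{Ai}(x+\lambda)\mathrm{Ai}(x+\mu)\,dx=\frac{1}{\sqrt{4\pi a}}\exp\Big[\frac{a^3}{12}-\frac{a(\lambda+\mu)}2-\frac{(\lambda-\mu)^2}{4a}\Big].
$$

Bound the contribution of the top curve by the sum over all curves. For $a\ge1$ and $r>0$, the extended Airy kernel gives

$$
\begin{aligned}
\mathbb E\,e^{a[\mathcal A(0)+\mathcal A(r)]}
&\le\frac{e^{a^3/6}}{4\pi a}\Big[\frac1{a^2}+\int_0^\infty\! d\lambda\int_{-\infty}^0\! d\mu\;e^{-r(\lambda-\mu)-a(\lambda+\mu)-(\lambda-\mu)^2/2a}\Big]\\
&\le C\exp\Big[\frac{a^3}6+\frac a2(a-r)_+^2\Big].
\end{aligned}
$$

The second line follows by integrating over $\lambda$ at fixed $\lambda-\mu$. For $a=k/2$ and $r\ge d/2$, the bound is at most $Ce^{k^3/12-k^2d/16}$.

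Divide the line into cells of length $k^{-9}$. By (D), the oscillation of $\mathcal A$ in a cell is at most $\mathcal Ck^{-4}$. Hölder's inequality with exponents $1+k^{-3}$ and $1+k^3$ replaces the values at two points by the suprema over their cells, at the cost of a constant factor. The parabola makes the sum over pairs of cells converge, at the cost of $k^C$. ∎

We now prove Theorem 2. For $F_\varepsilon$ with $\pi(1)=0$, we have $Q=\int s^{2\gamma}[(s^{-\gamma}\pi)']^2ds$, and therefore

$$
G_s:=G(\pi(s))=\frac{s-s^{2\gamma}}{2\gamma-1}. \tag{S6}
$$

The hypotheses of Lemma 1(c) hold on every interval $[s,2s]$, with constants independent of $\varepsilon$.

*Step 1: cutoff at $\varepsilon\asymp k^{-3}$.* Fix a large constant $m$ and choose a dyadic $\varepsilon$ with $m\le k^3\varepsilon<2m$. Let $\Lambda_\gamma=\mathbb E\,e^{k\chi^\varepsilon_\gamma(0)}$. Apply (S3) with $u=\varepsilon T$, $p=k/N$ and $k_0=(2m)^{1/3}$.

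For the upper bound, (C) replaces the ring by the line. The reward in $f_u(b)$ is $4b\pi(\varepsilon)^2/\varepsilon$ in rescaled units. By (S6) its trace is below $1/2$ for small $b$, so Lemma 1(b) removes it at the cost of $\sqrt2$.

For the lower bound, keep only paths in $|\theta|<1/2$, where the ring and the line agree. Leaving this strip at time $s$ requires $|\pi(s)|\ge\omega s^{2/3}/4$. By Lemma 1(c) and subadditivity, the fraction of the line moment that is lost is at most

$$
\sum_{i\ge0}C\exp\big[-ck(2^i\varepsilon)^{1/3}\big],
$$

which is below $1/2$ for large $m$. Letting $T\to\infty$ gives

$$
\mathbb E\,e^{k\chi}\asymp\Lambda_\gamma,\qquad \Lambda_1\asymp k^{-3/2}e^{k^3/12}. \tag{S7}
$$

The second relation is the first at $\gamma=1$, combined with Theorem 1 and (6).

*Step 2: variation with $\gamma$.* Let $\gamma$ run between its given value and 1, with $k$ and $\varepsilon$ fixed. We work with the finite maximum in (4) at $x=0$. All bounds are uniform for large $n$, and the discretized $G_s$ converges uniformly to (S6), so we suppress $n$ and let it tend to infinity at the end.

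Write $X(\pi)$ for the expression being maximized and $\pi_*$ for a maximizer. Let $\mathbb E_k$ be the expectation tilted by $e^{k\max X}/\Lambda_\gamma$. Parts (a) and (b) of Lemma 1 hold for these maxima with the same proof, using the shear symmetry in (D) and the supremum norm in place of $L^{N/k}$.

For a grid time $s<1$, set

$$
\sigma^2=\frac{G_s}{2k},\qquad Y_s=\frac{\pi_*(s)}\sigma,\qquad \ell_v(\pi)=\frac{v\,\pi(s)}{k\sigma},\qquad S(v)=\max(X+\ell_v).
$$

Lemma 1(a) gives

$$
\mathbb E\,e^{kS(v)}=e^{v^2/2}\Lambda_\gamma. \tag{S8}
$$

Since $kS(v)\ge kS(0)+vY_s$, we have $\mathbb E_ke^{vY_s}\le e^{v^2/2}$ for all real $v$. In particular $\mathbb E_kY_s^2\le1$.

For almost every $\gamma$, differentiating the maximum gives

$$
\begin{aligned}
\partial_\gamma\ln\Lambda_\gamma
&=-\frac{2\gamma-1}2\int_\varepsilon^1\frac{G_s}{s^2}\,\mathbb E_kY_s^2\,ds-\frac{G_\varepsilon}{2\varepsilon}\,\mathbb E_kY_\varepsilon^2\\
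&=-\frac32\ln k+O\Big(1+\int_\varepsilon^{1/2}(1-\mathbb E_kY_s^2)\frac{ds}s\Big).
\end{aligned} \tag{S9}
$$

Together with (S7), this already shows that $\Lambda_\gamma\ge k^{-C}e^{k^3/12}$. It remains to bound the last integral.

*Step 3: the maximizer rarely jumps.* Let $s\le1/2$, $|v|\le1$ and $d=k^{-2}\ln^3k$. Let $\pi_v$ maximize $X+\ell_v$, and let $\mathcal J$ be the event $|\pi_v(s)-\pi_*(s)|>d$. We claim that

$$
\mathbb E\big[e^{kS(v)};\mathcal J\big]\le k^{-3}\Lambda_\gamma. \tag{S10}
$$

Denote by $X_1$ the functional $X$ at $\gamma=1$. Let $W$ be the supremum of $[X_1(\pi)+X_1(\tilde\pi)]/2$ over pairs with $|\pi(s)-\tilde\pi(s)|>d$. Then $W\le W_1+W_2$, with the independent terms

$$
W_1=\max_{y_0,y}\Big[\mathcal L(y_0,\varepsilon;y,s)-\frac{y_0^2}\varepsilon\Big],\qquad
W_2=\sup_{|y-y'|>d}\frac{\mathcal L(y,s;0,1)+\mathcal L(y',s;0,1)}2 .
$$

We take $W_1=0$ if $s=\varepsilon$. At the maximizing $y_0$, metric composition gives

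$$
\max_y\mathcal L(0,0;y,s)\ge W_1+\big[\mathcal L(0,0;y_0,\varepsilon)+y_0^2/\varepsilon\big].
$$

The bracket is $\varepsilon^{1/3}$ times a GUE variable independent of $W_1$. Hence $\mathbb E\,e^{kW_1}\le Ce^{k^3s/12}$, by (D) and (6). Applying Lemma 5 to $W_2$, rescaled to duration $1-s$, we get

$$
\mathbb E\,e^{kW}\le k^Ce^{k^3/12-c\ln^3k}. \tag{S11}
$$

Choose $\lambda=c/\ln k$ with $c$ small. Then $X\le\lambda X_1+(1-\lambda)(X+R)$, where

$$
R=C\lambda\Big[\int\frac{\pi^2}{s^2}\,ds+\frac{\pi(\varepsilon)^2}\varepsilon\Big],
$$

and $\operatorname{tr}Q^{-1}R\le1/2$ by (S6). Since $X(\pi_v)\le X(\pi_*)$, on $\mathcal J$ we have

$$
\begin{aligned}
S(v)&\le\tfrac12\big[X(\pi_*)+X(\pi_v)\big]+\ell_v(\pi_v)\\
&\le\lambda W+\frac{1-\lambda}2\Big[\max(X+R)+\max\Big(X+R+\frac{2\ell_v}{1-\lambda}\Big)\Big].
\end{aligned}
$$

By Lemma 1(a,b) and $Q-R\ge Q/2$, both maxima have $k$th exponential moment at most $C\Lambda_\gamma$. Hölder's inequality, (S11) and the lower bound on $\Lambda_\gamma$ give

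$$
\frac{\mathbb E[e^{kS(v)};\mathcal J]}{\Lambda_\gamma}\le C\Big(\frac{\mathbb E\,e^{kW}}{\Lambda_\gamma}\Big)^\lambda\le Ce^{-c\ln^2k}.
$$

This proves (S10) for large $k$.

*Step 4: the variance is almost Gaussian.* Put $\delta=d/\sigma$, so that $\delta^2\asymp\ln^6k/(k^3s)$. Outside $\mathcal J$ we have $kS(v)\le kS(0)+vY_s+|v|\delta$. Equations (S8) and (S10) then give

$$
e^{v^2/2}\le e^{|v|\delta}\,\mathbb E_ke^{vY_s}+k^{-3}.
$$

Average over $\pm v$. The sub-Gaussian bound of Step 2 implies $\mathbb E_k\cosh(vY_s)\le1+v^2\mathbb E_kY_s^2/2+Cv^4$. When $\delta\le1$, take $v=\delta^{1/3}$. Since $k^{-3}\le\delta^{4/3}$, we obtain $1-\mathbb E_kY_s^2\le C\delta^{2/3}$. The last integral in (S9) is therefore at most

$$
C\int_\varepsilon^{1/2}\min\Big\{1,\Big(\frac{\ln^6k}{k^3s}\Big)^{1/3}\Big\}\frac{ds}s=O(\ln\ln k).
$$

Integrating (S9) from 1 to $\gamma$ and using (S7) proves (5). ∎

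## V. Decay of the spatial covariance

We prove Theorem 3. By Sec. III we may work on the line. The limit $T\to\infty$ is taken with $r$ and $u/T$ fixed, and the constants do not depend on these two quantities. Put

$$
\Theta=\frac{2T^{2/3}r}{L(T)},\qquad \rho_u=\frac{L(u)\Theta}{u^{2/3}}\longrightarrow2r\Big(\frac uT\Big)^{\gamma-2/3}.
$$

Let $\phi_u(\theta)$ be the conditional expectation of $h(T,\theta)+T/12$ given the noise before time $u$. It is stationary in $\theta$. Since $f_u(0)$ is independent of that noise, (S4) gives

$$
\operatorname{Var}\phi_u(0)\le Cu^{2/3}. \tag{S12}
$$

*Upper bound.* Let $E_u$ be the set of paths ending at $(T,0)$ that reach $|\theta|\ge\Theta/2$ during $[u,2u]$. Restricting to $E_u$ in the proof of Lemma 4 improves the bound on $\mathbb E\,e^{U_u/u^{1/3}}$ to $Ce^{-c\rho_u^2}$. To see this, distinguish two cases. If the path reaches $|\theta|\ge\Theta/4$ during $[u,2u-1]$, apply Lemma 1(c) to $B_u$. Otherwise it moves by $\Theta/4$ within the unit slice, and the reflection principle inserts a factor $e^{-cL^2\Theta^2}$ into (S2).

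Apply Lemma 4 to the remaining earlier steps and compare with (S4). The polymer probability of $E_u$ is at most $\exp[U_u+O(u^{1/3})]$, where $U_u$ is the restricted variable and the error is bounded in every $L^q$. It therefore exceeds $e^{-u^{1/3}}$ with probability at most $C_q\rho_u^{-q}$.

Sum over dyadic times from $u$ to $T/2$. Except with probability $C_q\rho_u^{-q}$, at least half of $Z(T,0)$ comes from paths that stay in the tube $|\theta|<\Theta/2$ after time $u$.

Define $h'$ from $h(T,0)$ by resampling the noise after time $u$ outside this tube. Define $h''$ from $h(T,\Theta)$ in the same way, with the tube centered at $\Theta$ and an independent resampling. Each height changes by at most $\ln2$, except with probability $C_q\rho_u^{-q}$.

The two tubes are disjoint, so $h'$ and $h''$ are conditionally independent given the noise before $u$. Hence $\mathrm{Cov}(h',h'')=\mathrm{Cov}[\phi_u(0),\phi_u(\Theta)]$. Using (S12), Hölder's inequality and $\|H\|_4\le CT^{1/3}$, we obtain, for every $q$,

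$$
C_\gamma(r)\le C(u/T)^{2/3}+C_q\rho_u^{-q}.
$$

Choose $u$ so that $\rho_u\asymp r^{a}$ with $a>0$ small, and then take $q$ large. This gives $C_\gamma(r)\le Cr^{-2(1-a)/(3\gamma-2)}$.

*Lower bound.* Heights are increasing functions of the noise, so their conditional covariance is nonnegative [25]. Thus

$$
\mathrm{Cov}[h(T,0),h(T,\Theta)]\ge\operatorname{Var}\phi_u(0)-\tfrac12\|\phi_u(\Theta)-\phi_u(0)\|_2^2. \tag{S13}
$$

We first bound the last term. Let $u\le T/2$ and $\tau=\int_u^TL^{-2}dt\ge c/w_u$. Shearing the paths and the noise after time $u$ gives

$$
\phi_u(\theta)+\frac{\theta^2}{4\tau}=\frac u{12}+\mathbb E_K\ln\int K_u(\theta')Z(u,\theta')\,e^{\theta\theta'/2\tau}d\theta',
$$

where $\mathbb E_K$ averages over $K_u$. The right side is convex in $\theta$. For $\rho_u\le1$, its increment from 0 to $\Theta$ is at most $\rho_u$ times the larger of its increments from 0 to $\pm u^{2/3}/L(u)$, in absolute value. Stationarity and (S12) give

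$$
\|\phi_u(\Theta)-\phi_u(0)\|_2\le C\rho_u\,u^{1/3}. \tag{S14}
$$

We next bound the variance from below. By shear and Lemma 2, the logarithm of the propagator from $(u,\theta)$ to $(2u,\theta')$ has mean at least $-u/12-Cu^{1/3}-Cw_u(\theta-\theta')^2$. Jensen's inequality also gives $bw_{2u}\int\hat K_{2u}(\theta')\theta'^2d\theta'\le D_{2u}$. Applying it once more with respect to $\hat K_{2u}$, and using (S4), we find

$$
\mathbb E\ln K_u(\theta)\ge\mathbb EH-Cu^{1/3}-C_1w_u\theta^2 .
$$

Now apply Jensen's inequality with respect to the density proportional to $Z(u,\theta)e^{-C_1w_u\theta^2}$. This yields

$$
\phi_u(0)-\mathbb E\phi_u(0)\ge\Xi-Cu^{1/3},\qquad \Xi=\frac u{12}+\ln\int Z(u,\theta)\,e^{-C_1w_u\theta^2}d\theta .
$$

For large $u$, the conditional mean of $Z(u+1,0)$ is at most $CL(u)e^{\Xi-u/12}$. By Markov's inequality, $\Xi\ge h(u+1,0)+u/12-C\ln u$ with probability tending to one.

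By Theorem 2, $\chi_\gamma(0)$ is unbounded above. The convergence proved in Sec. III therefore implies that $\phi_u(0)-\mathbb E\phi_u(0)\ge u^{1/3}$ with probability at least $c$. Hence $\operatorname{Var}\phi_u(0)\ge cu^{2/3}$.

Combining this with (S13) and (S14) gives

$$
C_\gamma(r)\ge(c-C\rho_u^2)\,(u/T)^{2/3}.
$$

Choose $u$ so that $\rho_u$ lies between two sufficiently small constants. Then $(u/T)^{2/3}\asymp r^{-2/(3\gamma-2)}$, which proves the lower bound in (7). ∎
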